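\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
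\numberwithin{equation}{section}

\begin{document}

\title{Resonant vector bundles, conjugate points, and the stability of Swift-Hohenberg pulses without validated numerics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beck, Jaquette and Pieper showed how to parameterize the resonant vector bundles of the Swift-Hohenberg equation and how to confine the conjugate points of a pulse to a compact interval, provided certain inequalities are verified by computer. We remove these conditions. For any hyperbolic equilibrium of an analytic Hamiltonian system, we construct a symplectic parameterization of the bundles on the whole domain of the stable manifold parameterization. For the Swift-Hohenberg equation we find the normal form explicitly and determine the optimal regularity of an invariant unstable bundle, for all parameters. We then show that the tails of any pulse contain at most one conjugate point, whose presence is decided by the sign of one number. Finally, we carry out the count for the two small-amplitude pulses. Outside a bounded discrete set of values of the quadratic coefficient, both are transverse, one has exactly one unstable eigenvalue, and the other has exactly two. The difference is due to an exponentially small eigenvalue, whose asymptotics we determine.
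\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to determine by analysis, for whole ranges of parameters, the objects that govern the stability of pulses in the Swift-Hohenberg equation
\begin{equation}\label{E:SH}
u_t=-(1+\partial_x^2)^2u+f(u),\qquad f(u)=\nu u^2-u^3-\mu u,\qquad \mu,\nu>0.
\end{equation}
Our starting point is the work of Beck, Jaquette and Pieper \cite{BJP25}, where these objects are prepared for computer-assisted proofs at given parameter values.

Let $\varphi$ be a pulse, that is, a nonzero stationary solution tending to zero as $|x|\to\infty$. The linearization
\[
\cL=-(1+\partial_x^2)^2+f'(\varphi(x))
\]
is self-adjoint on $L^2(\R)$, its essential spectrum is $(-\infty,-\mu]$, and $\cL\varphi'=0$. Spectral stability is therefore a matter of counting its positive, or unstable, eigenvalues. A point $x$ is a \emph{conjugate point} if some nonzero solution of $\cL v=0$ that decays at $-\infty$ satisfies $v(x)=v'(x)=0$. The dimension of the space of such solutions is its multiplicity. It is shown in \cite{BJP24} that, if all multiplicities are one, there are as many conjugate points as unstable eigenvalues.

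In the coordinates
\begin{equation}\label{E:coords}
U=(u,\,u'',\,u'''+2u',\,u'),\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix},
\end{equation}
the stationary equation is a Hamiltonian system $U'=J\nabla H(U)$ with a hyperbolic equilibrium at the origin, and $\cL v=0$ is its variational equation along a homoclinic orbit. To follow solutions as $x\to+\infty$, one parameterizes the stable and unstable vector bundles over the stable manifold. The method of \cite{BM16} does not apply, because the eigenvalues of a Hamiltonian matrix are always in resonance. The central result of \cite{BJP25} overcomes this by conjugating the variational equation to a triangular polynomial normal form. The conjugacy is found as a formal series, for a diagonalizable equilibrium with a nonresonant stable manifold. For \eqref{E:SH} it is shown to converge when an a posteriori inequality holds, and that inequality is verified at $(\mu,\nu)=(0.2,1.6)$. The bundles then enter a second computable inequality, which excludes conjugate points near $+\infty$. The count itself is deferred to an announced second part.

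We improve on this in three steps. First, Theorem \ref{T:ham} gives a symplectic conjugacy at every hyperbolic equilibrium of an analytic Hamiltonian system. It allows Jordan blocks and manifold resonances, and it is valid wherever the parameterization of the manifold is. For \eqref{E:SH}, Theorem \ref{T:SHbundle} gives the resonant coefficients in closed form and shows that they never all vanish. As a result, the derivative of an invariant unstable bundle can have modulus of continuity $r\log(1/r)$, and for no parameter values can it do better.

Second, Theorem \ref{T:tails} counts the conjugate points in the tails of an arbitrary pulse exactly. Here a tail is any half-line on which $f'(\varphi)\le0$. The left tail contains no conjugate point. The right tail contains one or none, according to the sign of the trace of a $2\times2$ matrix. At $(\mu,\nu)=(0.2,1.6)$ the tails begin at amplitude $1/15$, while the bound computed in \cite[\S7.1]{BJP25} applies at amplitudes of order $10^{-5}$.

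Third, we complete the count for the two even pulses $\varphi_0,\varphi_\pi$ that bifurcate from zero at $\mu=0$ when $\nu^2>27/38$. This is the hardest step. We construct an analytic function $\Theta$ with $\Theta(0)>0$, and prove in Theorem \ref{T:count} that if $\Theta(\nu^{-2})\ne0$ and $\mu$ is small, then $\varphi_\phi$ has the eigenvalue
\begin{equation}\label{E:lambda}
\lambda_\phi=-3\pi\Big(\frac{38}{9}-\frac3{\nu^2}\Big)\big(\Theta(\nu^{-2})\cos\phi+o(1)\big)\,\mu^{-3/2}e^{-\pi/\sqrt\mu},\qquad \phi\in\{0,\pi\}.
\end{equation}
The pulse has exactly one unstable eigenvalue if $\lambda_\phi<0$, and exactly two if $\lambda_\phi>0$. The excluded values of $\nu$ form a bounded set that can accumulate only at $\sqrt{27/38}$. We also obtain that the kernel of $\cL$ is simple, which means that the stable and unstable manifolds meet transversally in the energy level.

This transversality was conjectured by Glebsky and Lerman \cite{GL}; see \cite[\S1]{GG}. It cannot be seen at any order of the normal form. Chapman and Kozyreff \cite{CK} studied the problem by formal exponential asymptotics. Gaiv\~ao and Gelfreich \cite{GG} proposed a formula for the splitting in terms of a Stokes constant, and their computations suggest that this constant has zeros accumulating at $\nu=\sqrt{27/38}$. An exceptional set like ours should therefore be expected. Rigorous results on the Hamiltonian-Hopf bifurcation are given in \cite{Gaivao,BMS}, where transversality depends on a Stokes constant that is shown to be nonzero for generic Hamiltonians. We know of no earlier proof of transversality, or of the eigenvalue count, for \eqref{E:SH} as $\mu\to0$. Computer-assisted stability methods such as \cite{BJ22,Cadiot,BB26} have a different scope. They treat solutions far from onset, which Theorem \ref{T:count} does not reach.

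Several of our tools are borrowed. The limit in Lemma \ref{L:limit} is a linear version of Sternberg's construction \cite{Sternberg}, and completing a Lagrangian frame to a symplectic one is familiar from KAM theory \cite{LGJV}. The logarithmic loss of regularity parallels that found by Hurder and Katok \cite{HK} for Anosov flows. In \S\ref{S:tails} we use the Morse index theorem and a standard decomposition of quadratic forms \cite{Duistermaat,CJM}. In \S\S\ref{S:trunc}--\ref{S:count} we cut frequency space into unit cells, as Jenkinson and Weinstein \cite{JW} did to bound the Peierls-Nabarro barrier from above, and we use a variational Melnikov reduction as in \cite{AB}. Sign arguments for splitting constants appear, for example, in \cite{GS}. The new point is that discarding the interactions in which frequency offsets add up to a nonzero integer leaves a problem with an exact phase symmetry, and that first-order perturbation theory about this problem gives the correct exponentially small term.

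The paper is arranged as follows. In \S\ref{S:bundles} we construct the bundles, and in \S\ref{S:tails} we treat the tails. In \S\ref{S:trunc} we solve the phase-symmetric problem and define $\Theta$, and in \S\ref{S:count} we count the eigenvalues. A reader interested only in the small pulses can start at \S\ref{S:trunc}. No proof relies on a computer.

\section{Symplectic parameterization of resonant bundles}\label{S:bundles}

\subsection{Convergence on the domain of the manifold}

Let $U'=G(U)$ be a real analytic system with a hyperbolic equilibrium at $0$. By the stable manifold and Poincar\'e-Dulac theorems (see also \cite{CFL}), the complexified local stable manifold has a holomorphic parameterization $P$ satisfying
\begin{equation}\label{E:P}
G(P(\sigma))=DP(\sigma)R(\sigma),\qquad P(0)=0,
\end{equation}
where $R$ is a polynomial vector field with $R(0)=0$. Write $\sigma(x)$ for the orbit of $R$ starting at $\sigma$. Let $\cD$ be any forward invariant open neighborhood of $0$, contained in its basin of attraction, on which $P$ is holomorphic with values in the domain of holomorphy of $G$.

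A matrix function $\cW$ conjugates the variational equation $V'=DG(P(\sigma(x)))V$ to the equation $\tilde V'=\cA(\sigma(x))\tilde V$ precisely when
\begin{equation}\label{E:conj}
\mathcal E[\cW]:=DG(P)\cW-\partial_R\cW-\cW\cA=0,
\end{equation}
where $\partial_R$ is the derivative along $R$. For linear $R$ this is the conjugacy equation of \cite[\S2.3]{BJP25}. Let $\Phi(x;\sigma)$ and $\Psi(x;\sigma)$ be the fundamental matrices of these two linear equations, equal to $I$ at $x=0$. Let $-\eta<0$ be the largest real part of an eigenvalue of $DR(0)$, and let $\ell$ be the difference between the largest and smallest real parts of the eigenvalues of $DG(0)$.

\begin{lemma}\label{L:limit}
Let $(k+1)\eta>\ell$ and let $\cA$ be a polynomial matrix. Suppose $\cW^k$ is holomorphic and invertible near $0$, and $\mathcal E[\cW^k]=O(|\sigma|^{k+1})$. Then
\begin{equation}\label{E:limit}
\cW(\sigma)=\lim_{x\to\infty}\Phi(x;\sigma)^{-1}\cW^k(\sigma(x))\Psi(x;\sigma)
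\end{equation}
is an invertible holomorphic solution of \eqref{E:conj} on all of $\cD$, and $\cW-\cW^k=O(|\sigma|^{k+1})$.
\end{lemma}

\begin{proof}
The hypothesis at $\sigma=0$ says that $\cA(0)$ is similar to $DG(0)$. For any $\theta>0$ and small $\sigma$ we have $|\sigma(x)|\le Ce^{-(\eta-\theta)x}|\sigma|$. Both coefficient matrices are thus integrable perturbations of their limits, and Gronwall's inequality gives $\|\Phi^{-1}\|\|\Psi\|\le Ce^{(\ell+\theta)x}$. The $x$-derivative of the expression in \eqref{E:limit} is $-\Phi^{-1}\mathcal E[\cW^k](\sigma(x))\Psi$. For small $\theta$, its norm has integral at most $C|\sigma|^{k+1}$. This proves convergence and the last assertion near $0$. The cocycle property of $\Phi$ and $\Psi$ gives
\[
\cW(\sigma)=\Phi(x;\sigma)^{-1}\cW(\sigma(x))\Psi(x;\sigma),\qquad x\ge0.
\]
Every compact subset of $\cD$ is carried close to $0$ in finite time, so convergence, holomorphy and invertibility extend to $\cD$. Differentiating the identity at $x=0$ gives \eqref{E:conj}.
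\end{proof}

The limit is unchanged if terms of order $k+1$ are added to $\cW^k$. Applying the lemma to truncations of increasing order, we see that the formal series of \cite[\S2.3]{BJP25} converges on every polydisc $\cD$ as above, whether or not $G$ is Hamiltonian.

\subsection{Parameterization of bundles in the Hamiltonian case}

Now let $G=J\nabla H$ on $\R^{2n}$. By an \emph{invariant unstable bundle} we mean a continuous field of complements to the tangent spaces of the real local stable manifold that is preserved by the linearized flow in forward time. For an $n\times n$ matrix function $X$, set
\[
\cH X=\partial_RX-DR\,X-X\,DR^T .
\]

\begin{theorem}\label{T:ham}
There are a symmetric polynomial matrix $\cT$ and a holomorphic solution $\cW=[DP\,|\,\cW^{\mathrm u}]$ of \eqref{E:conj} on $\cD$ such that
\begin{equation}\label{E:A}
\cW^TJ\cW=J,\qquad \cA=\begin{pmatrix}DR&\cT\\0&-DR^T\end{pmatrix}.
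\end{equation}
If $\cT=0$ there is a real analytic invariant unstable bundle. If $\cT\ne0$ there is none of class $C^\infty$. When $R(\sigma)=\operatorname{diag}(z_1,\dots,z_n)\sigma$, the entry $\cT_{ij}$ contains only monomials $\sigma^\alpha$ with $\alpha\cdot z=z_i+z_j$.
\end{theorem}

\begin{proof}
Differentiating \eqref{E:P} gives $DG(P)DP=\partial_RDP+DP\,DR$. Hence
\begin{equation}\label{E:tangent}
\Phi(x;\sigma)DP(\sigma)=DP(\sigma(x))\,D_\sigma\sigma(x).
\end{equation}
The right side tends to zero and $\Phi$ is symplectic, so $DP^TJDP=0$. Let the columns of $\mathcal V$ be a basis of the unstable space of $DG(0)$, which is also Lagrangian. Near $0$ the matrix
\[
\cW_*=[DP\,|\,\mathcal V(DP^TJ\mathcal V)^{-1}]
\]
is holomorphic and symplectic. Therefore $\cW_*^{-1}(DG(P)\cW_*-\partial_R\cW_*)$ is a Hamiltonian matrix. Its first block column consists of $DR$ and $0$, so it has the form of $\cA$ in \eqref{E:A}, with a symmetric holomorphic block $\cT_*$.

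Multiplying $\cW_*$ on the right by $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$, with $X$ symmetric, keeps it symplectic and replaces $\cT_*$ by $\cT_*-\cH X$. Fix $k$ as in Lemma \ref{L:limit}. Since $R(0)=0$, the operator $\cH$ acts on $k$-jets of symmetric matrices. Choose a complement to its range. In the diagonal case $\cH$ multiplies the monomial $\sigma^\alpha$ in entry $(i,j)$ by $\alpha\cdot z-z_i-z_j$, and we take its kernel as the complement. Now choose $X$ so that the $k$-jet $\cT$ of $\cT_*-\cH X$ lies in the complement, and apply Lemma \ref{L:limit} to the resulting frame. All three factors in \eqref{E:limit} are symplectic, and by \eqref{E:tangent} the first block column of their product is $DP$. This proves \eqref{E:A}.

After complexification, any complement to the tangent bundle is the range of $\cW\binom{X}{I}$ for a unique matrix function $X$ on the real stable manifold. By \eqref{E:A}, it is invariant if and only if $\cH X=\cT$. If $X$ is a smooth solution, so is its symmetric part. Taking $k$-jets puts $\cT$ in the range of $\cH$, and so $\cT=0$. Conversely, if $\cT=0$, then $X=0$ gives an invariant analytic projection onto the complexified tangent bundle. Its real part is again such a projection, and the kernel of the real part is the required bundle.
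\end{proof}

\subsection{Closed form of the resonant terms for the Swift-Hohenberg equation}

Let $\Delta(z)=(1+z^2)^2+\mu$ and $\rho=\sqrt{1+\mu}$. The stable eigenvalues for \eqref{E:SH} are $z_1$ and $z_2=\bar z_1$, where $z_1^2=-1+\rmi\sqrt\mu$ and $\operatorname{Re}z_1=-\eta<0$. They are linearly independent over $\R$. We may therefore take $R(\sigma)=(z_1\sigma_1,z_2\sigma_2)$, and then $\cT_{ij}=t_{ij}\sigma_i\sigma_j$ for some constants $t_{ij}$. Normalize $P$ so that its first component is $P^1=\sigma_1+\sigma_2+O(|\sigma|^2)$. The real manifold is then given by $\sigma_2=\bar\sigma_1$.

\begin{theorem}\label{T:SHbundle}
For all $\mu,\nu>0$,
\[
t_{11}=\bar t_{22}=-\frac{b_{11}}{16\mu(1-\rmi\sqrt\mu)},\qquad t_{12}=t_{21}=-\frac{b_{12}}{16\mu\rho},
\]
where
\[
b_{11}=-3+\frac{4\nu^2}{1+\mu}+\frac{2\nu^2}{9-15\mu-24\rmi\sqrt\mu},\qquad
b_{12}=-6+\frac{4\nu^2}{1+\mu}+\frac{40\nu^2}{9+25\mu}.
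\]
There is a $C^1$ invariant unstable bundle whose derivative has modulus of continuity $O(r\log(1/r))$. There is none whose derivative has modulus $o(r\log(1/r))$, and in particular none of class $C^2$.
\end{theorem}

\begin{proof}
Let $w_j$ be the first component of the $j$th column of $\cW^{\mathrm u}$. In the coordinates \eqref{E:coords}, the symplectic product of the solutions $e^{z_jx}$ and $e^{-z_jx}$ is $-4z_j^3-4z_j=-\Delta'(z_j)$. Thus $w_j(0)=-1/\Delta'(z_j)$. Solving the triangular system with matrix $\cA$ shows that
\[
v=e^{-z_jx}w_j(\sigma(x))+x\sum_it_{ij}\sigma_i\sigma_je^{z_ix}(\partial_iP^1)(\sigma(x))
\]
satisfies $\Delta(\partial_x)v=(2\nu u-3u^2)v$, where $u=P^1(\sigma(x))$. Comparing powers of $\sigma$ in the equations for $u$ and $v$, we find
\[
P^1=\sum_i\sigma_i+\nu\sum_{i,l}\frac{\sigma_i\sigma_l}{\Delta(z_i+z_l)}+O(|\sigma|^3),\qquad
\frac{w_j}{w_j(0)}=1+\sum_i\frac{2\nu\sigma_i}{\Delta(z_i-z_j)}+O(|\sigma|^2).
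\]
Next compare the coefficients of $\sigma_i\sigma_j$ in the equation for $v$. The operator $\Delta(\partial_x)$ annihilates $e^{z_ix}$ and maps $xe^{z_ix}$ to $\Delta'(z_i)e^{z_ix}$. Hence $\Delta'(z_i)t_{ij}=w_j(0)b_{ij}$, with
\[
b_{jj}=-3+\frac{4\nu^2}{\Delta(0)}+\frac{2\nu^2}{\Delta(2z_j)},\qquad
b_{12}=-6+4\nu^2\Big(\frac1{\Delta(0)}+\frac1{\Delta(z_1+z_2)}+\frac1{\Delta(z_1-z_2)}\Big).
\]
The stated formulas follow from $\Delta'(z_1)=4\rmi\sqrt\mu\,z_1$, $\Delta(2z_1)=9-15\mu-24\rmi\sqrt\mu$ and $\Delta(z_1\pm z_2)=5\rho^2\mp4\rho$. Note that $\operatorname{Im}b_{11}>0$, so $t_{11}\neq0$.

Since $\cH\cT=0$ and $\partial_R\log|\sigma_1|=-\eta$, the matrix $X=-\eta^{-1}\cT\log|\sigma_1|$ solves $\cH X=\cT$. It has the asserted regularity, and we pass to a real bundle as in the previous proof. On the other hand, every solution satisfies
\[
X_{11}(\sigma(x))=e^{2z_1x}\big(X_{11}(\sigma)+x\,t_{11}\sigma_1^2\big).
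\]
Along any nonzero orbit, therefore, $|X_{11}|\sim\eta^{-1}|t_{11}|r^2\log(1/r)$, where $r=|\sigma_1(x)|$. If $DX$ had modulus $o(r\log(1/r))$, then $X_{11}$ would be an affine function plus $o(r^2\log(1/r))$. The orbit spirals and $X_{11}=o(r)$ on it, so the affine function would vanish. This is a contradiction.
\end{proof}

\section{Counting the conjugate points outside a compact domain}\label{S:tails}

Let $\varphi$ be any pulse. On a half-line or on the whole line $I$, consider
\[
\mathfrak q_I(v)=\int_I(v''+v)^2-f'(\varphi)v^2\,dx,\qquad v\in H^2(I).
\]
For $I=\R$ this is the form of $-\cL$. Since $f'(\varphi(x))\to-\mu$, each $\mathfrak q_I$ is the sum of a coercive form and a compact one. If $f'(\varphi)\le0$ on $I$, then $\mathfrak q_I$ is positive definite with no boundary conditions imposed, because $v''+v=0$ has no nonzero solution in $L^2(I)$.

We first record the Morse index theorem, with no restriction on multiplicities. Conjugate points are counted with multiplicity throughout.

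\begin{lemma}\label{L:morse}
The Morse index of $\mathfrak q$ on $H^2_0(-\infty,x)$ is the number of conjugate points in $(-\infty,x)$. The number of unstable eigenvalues of $\cL$ is the number of conjugate points in $\R$.
\end{lemma}

\begin{proof}
The multiplicity of $x$ is the nullity of $\mathfrak q$ on $H_0^2(-\infty,x)$. Null functions belonging to different conjugate points, extended by zero, are linearly independent and $\mathfrak q_\R$-orthogonal. As $\mathfrak q_\R$ cannot vanish on an infinite-dimensional space, there are finitely many conjugate points.

The min-max values $e_i(x)$ of $\mathfrak q$ on $H_0^2(-\infty,x)$ are nonincreasing in $x$. They are continuous, as one sees by translating to a fixed half-line. They are positive for $x$ near $-\infty$, and by density they converge to the min-max values of $-\cL$ as $x\to\infty$. None vanishes on an interval. So $e_i$ has one zero if its limit is negative and no zero otherwise, and both statements follow.
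\end{proof}

Now choose $x_-<x_+$ such that $x_+$ is not a conjugate point and
\begin{equation}\label{E:tail}
f'(\varphi(x))\le0\qquad\text{for }x\le x_-\text{ and for }x\ge x_+.
\end{equation}
The solutions of $\cL v=0$ that decay at $-\infty$ form a two-dimensional space, and each is determined by $(v,v')(x_+)$. By positivity of $\mathfrak q_{(x_+,\infty)}$, the same holds for the solutions that decay at $+\infty$. So for $\zeta\in\R^2$ there is a unique $v_\zeta\in H^2(\R)$ that solves $\cL v=0$ on both sides of $x_+$ and has $(v,v')(x_+)=\zeta$. Define a symmetric matrix $M$ and a number $\chi$ by
\begin{equation}\label{E:M}
\zeta^TM\zeta=\mathfrak q_\R(v_\zeta)=\Big[(v_\zeta'''+v_\zeta')v_\zeta-(v_\zeta''+v_\zeta)v_\zeta'\Big]_{x_+-0}^{x_++0},\qquad \chi=\operatorname{tr}M.
\end{equation}
The second equality is an integration by parts.

\begin{theorem}\label{T:tails}
There are no conjugate points in $(-\infty,x_-]$. In $[x_+,\infty)$ there is exactly one if $\chi<0$, and none if $\chi\ge0$. Consequently,
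\[
\#\{\text{unstable eigenvalues of }\cL\}=\#\{\text{conjugate points in }(x_-,x_+)\}+\begin{cases}1,&\chi<0,\\0,&\chi\ge0.\end{cases}
\]
Moreover, $\ker\cL$ is spanned by $\varphi'$ if and only if $\chi\ne0$.
\end{theorem}

\begin{proof}
The first claim follows from the positivity of $\mathfrak q_{(-\infty,x)}$ for $x\le x_-$. Integration by parts shows that the decomposition
\[
H^2(\R)=H^2_0(-\infty,x_+)\oplus\{v_\zeta:\zeta\in\R^2\}\oplus H_0^2(x_+,\infty)
\]
is $\mathfrak q_\R$-orthogonal. The form is nondegenerate on the first summand and positive definite on the third. Hence $\ker\cL=\{v_\zeta:M\zeta=0\}$. This space contains $\varphi'$, so the eigenvalues of $M$ are $0$ and $\chi$. The Morse index of $\mathfrak q_\R$ is the sum of the indices on the three summands, and Lemma \ref{L:morse} completes the proof.
\end{proof}

\begin{remark}
When $\nu^2\geq3\mu$, we have $f'(u)\le0$ for $u\le\mu/(\nu+\sqrt{\nu^2-3\mu})$. This threshold equals $1/15$ at $(\mu,\nu)=(0.2,1.6)$. By \eqref{E:M}, the number $\chi$ depends only on the tangent planes to the stable and unstable manifolds at one point of the orbit. Thus the count requires neither the resonant unstable bundle nor the prior knowledge that the kernel is simple, both of which are used in \cite[\S3.2]{BJP25}.
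\end{remark}

\section{A phase-symmetric approximation of the small pulses}\label{S:trunc}

\subsection{Analytic framework}

We rescale so that the spatial eigenvalues become $\pm\epsilon\pm\rmi$. Set
\[
k_0^2=\frac{1+\rho}2,\qquad \epsilon=\frac{\sqrt\mu}{1+\rho},\qquad \kappa=\frac{k_0^4}{\nu^2},\qquad T=\frac\pi{2\epsilon}.
\]
With $\varphi(x)=k_0^4\nu^{-1}u(k_0x)$ and $u(x)=\int a(k)e^{\rmi kx}dk$, the stationary equation becomes
\begin{equation}\label{E:fourier}
ma=a*a-\kappa\,a*a*a,\qquad m(k)=\big((k-1)^2+\epsilon^2\big)\big((k+1)^2+\epsilon^2\big).
\end{equation}
From now on $\epsilon$ and $\kappa$ are independent parameters. In this section $\kappa$ ranges over a compact subset of $\C\setminus[38/27,\infty)$, and all estimates are uniform on that set. Define
\[
\gamma=\frac{38}9-3\kappa,\qquad c=\sqrt{8/\gamma},\qquad \beta=-\frac32-\frac{16}{27\gamma},
\]
using the principal square root.

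Write $k=j+p$ with $j\in\Z$ and $|p|<1/2$, and regard $a$ as a function $a(j,p)=a_j(p)$ on the group $\Gamma=\Z\times\R$ that vanishes for $|p|\ge1/2$. Let $\star$ denote convolution on $\Gamma$, and let $\Pi$ be the indicator function of $|p|<1/2$. Put $\check a(j,p)=a(-j,-p)$, and call $a$ even or odd if $\check a=a$ or $\check a=-a$. For a function of $p$ alone, $\check w(p)=w(-p)$. With
\[
N(a)=a\star a-\kappa\,a\star a\star a,\qquad g_j(p)=\frac{\Pi(p)}{m(j+p)},
\]
the right side of \eqref{E:fourier} at $k=j+p$ equals $\sum_{l=-1}^1N(a)(j-l,p+l)$. Keeping only $l=0$ gives the \emph{truncated equation}
\begin{equation}\label{E:trunc}
a=gN(a).
\end{equation}
It is invariant under multiplication by $e^{\rmi j\phi}$ and by $e^{\rmi py}$ separately. The discarded terms involve offsets $p$ of order one, where $a$ is exponentially small. We therefore need to solve \eqref{E:trunc} in a norm that captures the exact decay rate in $p$.

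Let $\jp p=\epsilon+|p|$. For $n>0$, let $\cX_n$ be the Banach space of measurable functions with norm
\[
\|a\|_n=\sum_j\sup_p\,\jp p^{1-n}e^{(T-d)|p|}|a_j(p)|.
\]
We call $n$ the order, and use the same notation for functions of $p$ alone. The constant $d\ge0$ will be chosen large. We always assume $\epsilon\le1/2$ and $d\epsilon\le1/2$, so that $T-d\ge1/\epsilon$. Until $d$ is fixed, constants $C$ depend on neither $d$ nor $\epsilon$.

\begin{lemma}\label{L:norms}
For $n,n'>0$ we have $\|a\star b\|_{n+n'}\le C\|a\|_n\|b\|_{n'}$ and $\|a\|_{L^1}\le C\epsilon^n\|a\|_n$. If $n\le n'$, then $\|\Pi a\|_n\le\|a\|_{n'}$.
\end{lemma}

\begin{proof}
Only the first bound needs an argument. For $p\ge0$, consider
\[
\int\jp q^{n-1}\jp{p-q}^{n'-1}e^{-(T-d)(|q|+|p-q|-p)}\,dq.
\]
On $[0,p]$ the exponential is $1$, and the integral is at most $C\jp p^{n+n'-1}$. For $q=-t<0$ the exponential is at most $e^{-2t/\epsilon}$, and $\jp{p+t}^{n'-1}\le\jp p^{n'-1}(1+t/\epsilon)^{|n'-1|}$. This part is thus at most $C\epsilon^n\jp p^{n'-1}\le C\jp p^{n+n'-1}$. The cases $q>p$ and $p<0$ are symmetric.
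\end{proof}

The leading profile is $s(p)=\frac12\sech(Tp)$, for which $\int s(p)e^{\rmi px}dp=\epsilon\sech(\epsilon x)$. It satisfies
\begin{equation}\label{E:s}
s*s=\frac{p}{2\sinh Tp},\qquad s*s*s=\tfrac12(p^2+\epsilon^2)s,\qquad \|s\|_1\le1,\qquad\|s\|_{1/2}\le Cd^{-1/2}.
\end{equation}
The linearization about this profile will be governed by
\[
Kw=\frac2{p^2+\epsilon^2}\,s*s*(2w+\check w).
\]

\begin{lemma}\label{L:K}
The operator $I-K$ is invertible on $\cX_{5/2}$, and $\|(I-K)^{-1}\|\le C$.
\end{lemma}

\begin{proof}
In the variable $\xi=p/\epsilon$ the operator $K$ is independent of $\epsilon$. Up to a constant factor the norm is $\|w\|=\sup|w|/\omega$, where $\omega=(1+|\xi|)^{3/2}e^{-\tau|\xi|}$ and $\tau=\pi/2-d\epsilon\in[1,\pi/2]$.

On $L^2$ the operator $K$ is Hilbert-Schmidt and preserves parity. An even solution of $w=Kw$ is the Fourier transform of an even decaying solution of $-v''+v=6\sech^2(X)v$. An odd one corresponds to an odd decaying solution of $-v''+v=2\sech^2(X)v$. The decaying solutions of these equations are the multiples of $\sech'$ and of $\sech$, respectively, and these have the wrong parity. So $I-K$ is invertible on $L^2$.

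Next, $\xi/(2\sinh(\pi\xi/2))\le(1+|\xi|)e^{-\tau|\xi|}$. Splitting the convolution as in Lemma \ref{L:norms}, we find for $\|w\|\le1$ and large $|\xi|$ that
\[
|Kw(\xi)|\le\frac{6e^{-\tau|\xi|}}{1+\xi^2}\Big(\int_0^{|\xi|}(|\xi|-t)t^{3/2}dt+C|\xi|^{5/2}\Big)\le\Big(\frac{24}{35}+\frac C{|\xi|}\Big)\omega(\xi).
\]
Choose $\xi_0$, independent of $\tau$, so that $1_{|\xi|>\xi_0}K$ has norm at most $3/4$. The operator $1_{|\xi|\le\xi_0}K$ is compact by the Arzel\`a-Ascoli theorem, so $I-K$ is Fredholm of index zero. If $(I-K)w=y$, then
\[
\|w\|\le\|y\|+\tfrac34\|w\|+C\|w\|_{L^2},\qquad \|w\|_{L^2}\le C\|y\|_{L^2}\le C\|y\|.
\]
Thus $\|w\|\le C\|y\|$, and the lemma follows.
\end{proof}

\subsection{The truncated equation and its contraction operator}

Write $a=A+Z$, where $A$ consists of the modes $j=\pm1$. Let $\hat g$ equal $g$ for $j\ne\pm1$ and zero for $j=\pm1$. Then $|\hat g_j|\le C(1+|j|)^{-4}$.

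\begin{proposition}\label{P:trunc}
For $d$ large and fixed, and all small $\epsilon$, equation \eqref{E:trunc} has an even solution $a^0=A+Z$. It is holomorphic in $\kappa$, real for real $\kappa$, and satisfies
\begin{gather}
|a^0_1(p)-c(1+\beta p)s(p)|\le C\jp p^{3/2}e^{-T|p|}\qquad(|p|<1/2),\label{E:a1}\\
\|Z\|_2+\|Z-\hat g(A\star A)\|_3\le C,\qquad \sum_j(1+|j|)^4\sup_pe^{T|p|}|a^0_j(p)|\le C.\label{E:a2}
\end{gather}
In \eqref{E:a1} and \eqref{E:a2}, $C$ may depend on $d$ but not on $\epsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1: elimination of $Z$.} Let $a_{-1}=\check a_1$, with $\|a_1\|_1\le C$ and $\|a_1\|_{1/2}$ small. Iterating $Z=\hat gN(A+Z)$ expresses $Z$, and then $\Pi N(A+Z)$, as a power series in $A$. The terms of degree $r$ are indexed by planar trees with $r$ leaves and binary or ternary nodes, so there are at most $C^r$ of them. Each consists of $r-1$ convolutions, with a bounded multiplier containing $\Pi$ at every node. Each is supported on $j\equiv r\pmod 2$.

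Estimate such a term by Lemma \ref{L:norms}, giving order $1$ to $\min(r,4)$ of the factors and order $1/2$ to the others. Whenever the order at a node exceeds $9/2$, use $\Pi$ to lower it to $9/2$. Only finitely many orders occur, so for $r\ge5$ the term has norm at most $C^r\|a_1\|_{1/2}^{r-4}$ in $\cX_{9/2}$. The same bound holds for its derivative, as a map from $\cX_1$, if the differentiated factor is given order $1$. The series therefore converge, and the first bound in \eqref{E:a2} holds.

Only odd degrees contribute to the mode $j=1$. The remaining equation is thus $a_1=g_1(\cC(a_1)+\cR(a_1))$, where
\begin{gather}
\cC(a_1)=4a_1*\big(g_0(a_1*\check a_1)\big)+2\check a_1*\big(g_2(a_1*a_1)\big)-3\kappa\,a_1*a_1*\check a_1,\label{E:cubic}\\
\|\cR(a_1)\|_{9/2}+\|D\cR(a_1)\|_{\cX_1\to\cX_{9/2}}\le C\|a_1\|_{1/2}.\label{E:rem}
\end{gather}
The equation for $j=-1$ follows by reflection. Note that $g_1$ maps $\cX_{n+2}$ boundedly to $\cX_n$.

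\emph{Step 2: an approximate solution.} Let $\alpha=c\,\Pi(1+\beta p)s$. On all of $\R$ we have
\[
\Pi,\ g_0=1+O(\jp p^2),\qquad g_2=\frac19-\frac{8p}{27}+O(\jp p^2),\qquad g_1=\frac{1-p+O(\jp p^2)}{4(p^2+\epsilon^2)}.
\]
Multiplication by $p$ is a derivation of the convolution product. Using this, and Lemma \ref{L:norms} with $d=0$, we obtain for $|p|<1/2$
\[
\cC(\alpha)=c^3\Big[\gamma+\Big(\frac{\gamma\beta}3-\frac{32}{81}\Big)p\Big]s*s*s+O(\jp p^4e^{-T|p|}).
\]
By \eqref{E:s} and $\gamma c^2=8$,
\[
g_1\cC(\alpha)=c\Big[1+\Big(\frac\beta3-1-\frac{32}{81\gamma}\Big)p\Big]s+O(\jp p^2e^{-T|p|}).
\]
The coefficient of $p$ in brackets equals $\beta$, by the choice of $\beta$. Since $\jp p^{1/2}e^{-d|p|}\le Cd^{-1/2}$, we conclude that $\|g_1\cC(\alpha)-\alpha\|_{5/2}\le Cd^{-1/2}$.

\emph{Step 3: the contraction.} Define $\cF(w)=g_1(\cC+\cR)(\alpha+\Pi w)-\alpha$ on the ball $\|w\|_{5/2}\le d^{-1/4}$. On this ball $\|\alpha+\Pi w\|_1\le C$ and $\|\alpha+\Pi w\|_{1/2}\le Cd^{-1/4}$. Step 2, \eqref{E:s} and \eqref{E:rem} give $\|\cF(0)\|_{5/2}\le Cd^{-1/2}$. We claim that
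\begin{equation}\label{E:DF}
\|D\cF(w)-K\|_{\cX_{5/2}\to\cX_{5/2}}\le Cd^{-1/4}.
\end{equation}
The contribution of $\cR$ is covered by \eqref{E:rem}. That of $D\cC(\alpha+\Pi w)-D\cC(\alpha)$ is at most $C\|w\|_{5/2}$, by Lemma \ref{L:norms}. It remains to compare $g_1D\cC(\alpha)\Pi$ with $K$. The first operator becomes the second when each of the multipliers
\[
\Pi,\qquad \Pi(1+\beta p),\qquad g_0,\qquad 9g_2,\qquad 4(p^2+\epsilon^2)g_1
\]
is replaced by $1$. All of these are bounded and equal to $1+O(\jp p^{1/2})$ on $\R$. Replace them one at a time. Each error gains half an order, which allows us to estimate one of its two factors $s$ in $\cX_{1/2}$. By \eqref{E:s}, each error then has norm at most $Cd^{-1/2}$. This proves \eqref{E:DF}.

By Lemma \ref{L:K}, the map $w\mapsto(I-K)^{-1}(\cF(w)-Kw)$ is a contraction of the ball for large $d$. Its fixed point satisfies $w=\cF(w)=\Pi w$, and so yields a solution of \eqref{E:trunc}. The iterates starting from $0$ are holomorphic in $\kappa$ and real for real $\kappa$, and hence so is the limit. Now fix $d$. Since $e^{d|p|}\le e^{d/2}$ on the support, \eqref{E:a1} follows. The last bound in \eqref{E:a2} follows from $Z=\hat gN(a^0)$.
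\end{proof}

\subsection{Determination of $\Theta$}

Let $F(a)=\frac13a\star a\star a-\frac\kappa4a\star a\star a\star a$. In \S\ref{S:count} the effect of the discarded terms will be measured by the value of $F(a^0)$ at $(j,p)=(-1,1)$. Multiplication by $e^{Tp}$ respects convolution. Hence $B^\epsilon=e^{Tp}a^0$ also solves \eqref{E:trunc}, and we set
\begin{equation}\label{E:Theta}
\Theta_\epsilon(\kappa)=e^TF(a^0)(-1,1)=F(B^\epsilon)(-1,1).
\end{equation}

\begin{proposition}\label{P:Theta}
As $\epsilon\to0$, $\Theta_\epsilon$ converges locally uniformly on $\C\setminus[38/27,\infty)$ to a holomorphic function $\Theta$. It is real for real $\kappa$, and $\Theta(0)>0$.
\end{proposition}

\begin{proof}
By \eqref{E:a2}, $|B_j^\epsilon|\le C(1+|j|)^{-4}\Pi$, and $B^\epsilon_j(p)\to0$ for $p<0$. We show that $B_j^\epsilon(p)$ also converges for $0<p<1/2$. Fix $\kappa$ and two sequences $\epsilon_n,\epsilon_n'\to0$. The two sequences of solutions may be built with different values of $d$, so the limit will not depend on $d$. Put
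\[
\delta_j(p)=\limsup_n|B_j^{\epsilon_n}(p)-B_j^{\epsilon_n'}(p)|,\qquad\delta=\max(\delta_1,\delta_{-1}),\qquad\hat\delta=\sum_{j\ne\pm1}\delta_j,
\]
and let $\cI y(p)=\int_0^py$. On $(0,1/2)$, Proposition \ref{P:trunc} gives
\begin{equation}\label{E:limsup}
\limsup|B^\epsilon_{\pm1}|\le|c|+Cp,\qquad\sum_{j\ne\pm1}\limsup|B_j^\epsilon|\le Cp,\qquad\delta\le Cp^{3/2}.
\end{equation}

Subtract the two copies of \eqref{E:trunc}, and telescope each product so that one factor is a difference. The multipliers $g_j$ converge pointwise for $p\ne0$, and the uniform bound on $B^\epsilon$ lets us take the upper limit inside all sums and integrals. In the limit only positive arguments contribute to the convolutions. For the modes $j\neq\pm1$ this gives $\hat\delta\le C\cI(\delta+\hat\delta)$, so $\hat\delta\le C\cI\delta$ by Gronwall's inequality.

For $j=\pm1$, write $B^\epsilon=A+Z$ as before, and substitute $Z=\hat gN(A+Z)$ once in the term $2A\star Z$ of $N(B^\epsilon)$. We get $2A\star\hat g(A\star A)-\kappa A\star A\star A$, together with finitely many products of total order at least four, where $A$ counts one and $Z$ counts two. By \eqref{E:limsup} and $\hat\delta\le C\cI\delta$, the differences of the latter contribute at most $C\cI^3\delta\le Cp\,\cI^2\delta$. In the cubic part, the limits of $g_0$ and $g_{\pm2}$ on $(0,p)$ are $1+O(p)$ and $\frac19+O(p)$. Replacing them by these constants costs another $Cp\,\cI^2\delta$, and leaves $\gamma B_{\pm1}^\epsilon*B^\epsilon_{\pm1}*B^\epsilon_{\mp1}$, as in \eqref{E:cubic}. This contributes at most $3|\gamma|(|c|+Cp)^2\cI^2\delta$. Since $|\gamma c^2|=8$ and $g_{\pm1}\to p^{-2}(2\pm p)^{-2}$, we arrive at
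\[
\delta(p)\le\frac{6+Cp}{p^2}\,\cI^2\delta(p).
\]
Now $\cI^2p^{3/2}=\frac4{35}p^{7/2}$. Choose $p_0$ with $\frac4{35}(6+Cp_0)<1$. The supremum of $p^{-3/2}\delta$ over $(0,p_0]$ is finite by \eqref{E:limsup}, and so it must be zero. Gronwall's inequality then gives $\delta=\hat\delta=0$ on $(0,1/2)$.

Thus $B^\epsilon$ converges for $p\neq0$ to a function $B$ supported in $0<p<1/2$. By dominated convergence,
\begin{equation}\label{E:inner}
(1-(j+p)^2)^2B_j(p)=N(B)_j(p),\qquad B_{\pm1}(p)=c+O(p),\qquad 0<p<1/2,
\end{equation}
and $\Theta_\epsilon(\kappa)\to\Theta(\kappa):=F(B)(-1,1)$. The functions $\Theta_\epsilon$ are holomorphic and locally uniformly bounded, so the convergence is locally uniform by Vitali's theorem.

Finally, let $\kappa=0$. Then $B$ is real, and $B_{\pm1}>0$ on some interval $(0,p_1)$. Let $B^-=\sum_j\max(-B_j,0)$. The coefficient on the left of \eqref{E:inner} is bounded below when $j\ne\pm1$ or $p\ge p_1$. Since $N(B)=B\star B$, and a product is negative only if one of its factors is, we get $B^-\le C\cI B^-$. Hence $B\ge0$. It follows from \eqref{E:inner} that
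\[
B_0\ge C^{-1}B_1*B_{-1},\qquad B_{\pm1}\ge C^{-1}B_0*B_{\pm1}\qquad\text{on }(0,1/2).
\]
Positivity of $B_{\pm1}$ therefore spreads from $(0,p_1)$ to $(0,\min(3p_1,1/2))$, and by iteration to $(0,1/2)$. Consequently $\Theta(0)\ge(B_1*B_{-1}*B_{-1})(1)>0$.
\end{proof}

\section{The unstable eigenvalues of the small pulses}\label{S:count}

We now restore the discarded terms. In this section $\kappa$ lies in a compact subset of $(-\infty,38/27)$.

\subsection{The action and the Hessian of its truncation}

Let $E$ be the complex Hilbert space with norm $\|a\|_E^2=\int m|a|^2dk$. Its real subspace $E_\R=\{a:\check a=\bar a\}$ corresponds to real $u\in H^2(\R)$. We have
\begin{equation}\label{E:E}
m(j+p)\ge p^2+\epsilon^2\quad(|p|<1/2),\qquad\|a\|_{L^1}+\|a\|_{L^2}\le C\epsilon^{-1}\|a\|_E.
\end{equation}
For $a\in E$, the function $F(a)$ is continuous in $p$ and vanishes for $|p|\ge2$. Set $F_l(a)=F(a)(-l,l)$, and for $\phi\in\C$ define
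\[
\cS^{\mathrm{tr}}(a)=\frac12\int ma\check a\,dk-F_0(a),\qquad
\cS_\phi(a)=\cS^{\mathrm{tr}}(a)-e^{-\rmi\phi}F_1(a)-e^{\rmi\phi}F_{-1}(a).
\]
The critical points of $\cS^{\mathrm{tr}}$ are the solutions of \eqref{E:trunc}, and those of $\cS_0$ are the solutions of \eqref{E:fourier}. For real $t$,
\begin{equation}\label{E:equiv}
\cS_\phi(e^{\rmi jt}a)=\cS_{\phi+t}(a).
\end{equation}
By \eqref{E:a2}, $j^2a^0$ is bounded in $E$. The two symmetries of $\cS^{\mathrm{tr}}$ show that the odd functions $ja^0$ and $pa^0$ lie in the kernel of $D^2\cS^{\mathrm{tr}}(a^0)$. They are linearly independent by \eqref{E:a1}. Let $Y$ be their orthogonal complement in $E$, and let $Y_\R=Y\cap E_\R$.

\begin{lemma}\label{L:hess}
For small $\epsilon$, the Hessian $D^2\cS^{\mathrm{tr}}(a^0)$ defines an isomorphism $Y\to Y^*$ whose inverse has norm at most $C$. On $Y_\R$ it has Morse index one, and on odd $y\in Y_\R$ it is at least $C^{-1}\|y\|_E^2$.
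\end{lemma}

\begin{proof}
Let $V=2a^0-3\kappa\,a^0\star a^0$. Under the isometry $y\mapsto m^{1/2}y$, the Hessian on $E_\R$ is represented by the self-adjoint operator $I-\mathcal B_\epsilon$, where $\mathcal B_\epsilon=g^{1/2}(V\star\,\cdot\,)g^{1/2}$. We regard $\mathcal B_\epsilon$ as acting on all of $L^2(\Gamma)$.

Rescale by $p=\epsilon\xi$, let $X$ be the variable dual to $\xi$, and write $S=\sech X$. Convolution by $V_j$ becomes multiplication by a function of $X$, which we denote by $\tilde V_j$. Proposition \ref{P:trunc} and the $L^1$ bound of Lemma \ref{L:norms} give $\sum_{j\ne\pm1}\|\tilde V_j\|_\infty\le C\epsilon^2$ and the uniform limits
\[
\epsilon^{-1}\tilde V_{\pm1}\to2cS,\qquad\epsilon^{-2}\tilde V_0\to(4-6\kappa)c^2S^2,\qquad\epsilon^{-2}\tilde V_{\pm2}\to(\tfrac29-3\kappa)c^2S^2.
\]
Also, $\epsilon g_{\pm1}^{1/2}\to\frac12(1+\xi^2)^{-1/2}$ uniformly, while on the other modes $g_j^{1/2}\to|1-j^2|^{-1}$ boundedly and pointwise, hence strongly. The latter multipliers occur either in blocks of norm $O(\epsilon)$ or next to a factor converging to a multiple of the compact operator $(1+\xi^2)^{-1/2}S$ or its adjoint. Therefore $\mathcal B_\epsilon$ converges in norm to a compact operator $\mathcal B_0$.

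Write the components of a vector as $2(1-\partial_X^2)^{1/2}h_{\pm1}$ and $|1-j^2|h_j$ for $j\ne\pm1$. The form of $I-\mathcal B_0$ is then the integral of
\begin{multline*}
4\sum_{j=\pm1}(|h_j'|^2+|h_j|^2)+\sum_{j\ne\pm1}(1-j^2)^2|h_j|^2-4cS\operatorname{Re}\big[\bar h_0(h_1+h_{-1})+\bar h_2h_1+\bar h_{-2}h_{-1}\big]\\
-c^2S^2\big[(4-6\kappa)(|h_1|^2+|h_{-1}|^2)+2(\tfrac29-3\kappa)\operatorname{Re}(h_1\bar h_{-1})\big].
\end{multline*}
Complete the squares in $h_0$ and $h_{\pm2}$, and use $\gamma c^2=8$. Apart from one positive square for each $j\ne\pm1$, what remains is
\[
2\int|(h^+)'|^2+(1-6S^2)|h^+|^2\,dX+2\int|(h^-)'|^2+(1-2S^2)|h^-|^2\,dX,\qquad h^\pm=h_1\pm h_{-1}.
\]
The kernels of these two forms are spanned by $S'$ and $S$. By Sturm's theorem, the first has Morse index one and is nonnegative on odd functions of $X$, and the second is nonnegative. So $I-\mathcal B_0$ has one negative eigenvalue and a two-dimensional kernel. It is nonnegative on odd vectors, because for these $h^+$ is odd in $X$.

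By norm convergence, $I-\mathcal B_\epsilon$ has one negative eigenvalue bounded away from zero, with an even eigenvector, and two eigenvalues near zero. The rest of its spectrum is positive and bounded away from zero. The two small eigenvalues vanish, since $ja^0$ and $pa^0$ are in the kernel. This proves the lemma.
\end{proof}

\subsection{Reduction to the phase}

The next lemma shows why first-order perturbation theory suffices. The value of $F_{\pm1}$ at $a^0$ is $\Theta_\epsilon e^{-T}$, while the square of its gradient is only $O(\epsilon e^{-T})$.

\begin{lemma}\label{L:small}
In the norm of $E$, we have $\|DF_{\pm1}(a^0)\|^2\le C\epsilon e^{-T}$ and $\|D^2F_{\pm1}(a^0)\|\le C\epsilon$.
\end{lemma}

\begin{proof}
By reflection it is enough to treat $F_1$. We have
\[
DF_1(a^0)[y]=\sum_j\int_{-1/2}^{1/2}y_j(p)N(a^0)(-1-j,1-p)\,dp.
\]
By \eqref{E:a2}, $\sum_j\sup_pe^{T|p|}|N(a^0)_j(p)|\le C$. The Cauchy-Schwarz inequality and \eqref{E:E} give
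\[
\|DF_1(a^0)\|^2\le C\int_{-1/2}^{1/2}\frac{e^{-2T(1-p)}}{p^2+\epsilon^2}\,dp\le C\epsilon^{-2}e^{-3T/2}+CT^{-1}e^{-T},
\]
where the integral was split at $p=1/4$. This is the first bound.

Next, $D^2F_1(a^0)[y,\tilde y]=(V\star y\star\tilde y)(-1,1)$. The part of $V$ with $|p|>1/4$ has $L^1$ norm at most $Ce^{-T/4}$, so it contributes at most $C\epsilon^{-2}e^{-T/4}$ to the norm. For the remaining part, the offsets of $y$ and $\tilde y$ add up to at least $3/4$. Both are then at least $1/4$, and there $m\ge1/16$. By Young's inequality this part contributes at most $16\|V\|_{L^1}\le C\epsilon$.
\end{proof}

Let $|\operatorname{Im}\phi|\le1$. By \eqref{E:E}, the third derivative of $\cS_\phi$ is at most $C\epsilon^{-4}$ on the unit ball about $a^0$. Together with Lemma \ref{L:small}, this gives
\begin{equation}\label{E:close}
\|D^2\cS_\phi(a^0+y)-D^2\cS^{\mathrm{tr}}(a^0)\|\le C\epsilon\qquad\text{for }\|y\|_E\le\epsilon^5.
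\end{equation}
By Lemmas \ref{L:hess} and \ref{L:small} and the contraction principle, this ball contains a unique $h(\phi)\in Y$ such that $D\cS_\phi(a^0+h(\phi))$ vanishes on $Y$. It is holomorphic in $\phi$, and $\|h(\phi)\|_E^2\le C\epsilon e^{-T}$. By uniqueness, $h$ is $2\pi$-periodic, $h(\phi)\in Y_\R$ for real $\phi$, and $h(-\phi)=\check h(\phi)$.

Define $\cJ(\phi)=\cS_\phi(a^0+h(\phi))$. Taylor's formula and \eqref{E:Theta} give
\[
\cJ(\phi)=\cS^{\mathrm{tr}}(a^0)-2\Theta_\epsilon e^{-T}\cos\phi+O(\epsilon e^{-T}).
\]
The error is holomorphic in the strip, so Cauchy's estimate yields
\begin{equation}\label{E:J}
\cJ''(\phi)=2e^{-T}\big(\Theta_\epsilon\cos\phi+O(\epsilon)\big),\qquad\phi\in\R.
\end{equation}

\subsection{The eigenvalue count}

\begin{theorem}\label{T:count}
Fix $\nu>\sqrt{27/38}$. For all sufficiently small $\mu>0$ and for $\phi\in\{0,\pi\}$, equation \eqref{E:SH} has an even pulse satisfying, uniformly in $x$,
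\begin{equation}\label{E:pulse}
\varphi_\phi(x)=\sqrt{\frac{72\mu}{38\nu^2-27}}\,\sech\Big(\frac{\sqrt\mu\,x}2\Big)\cos(x+\phi)+O(\mu).
\end{equation}
If $\Theta(\nu^{-2})\ne0$, then for small $\mu$ the following hold.
\begin{enumerate}
\item The kernel of $\cL$ is spanned by $\varphi_\phi'$.
\item The number of unstable eigenvalues, and hence of conjugate points, is one if $\Theta(\nu^{-2})\cos\phi>0$ and two if $\Theta(\nu^{-2})\cos\phi<0$.
\item $\cL$ has an eigenvalue $\lambda_\phi$, with an odd eigenfunction, that satisfies \eqref{E:lambda} as $\mu\to0$.
\end{enumerate}
For each $\nu_1>\sqrt{27/38}$, only finitely many $\nu\ge\nu_1$ have $\Theta(\nu^{-2})=0$. For all sufficiently large $\nu$ we have $\Theta(\nu^{-2})>0$, so that $\varphi_0$ has one unstable eigenvalue and $\varphi_\pi$ has two.
\end{theorem}

\begin{proof}
The last two sentences follow from Proposition \ref{P:Theta}, since $\Theta$ is holomorphic near $[0,\nu_1^{-2}]$ and $\Theta(0)>0$. As $\mu\to0$ we have $\kappa=\nu^{-2}+O(\mu)$, and so $\Theta_\epsilon(\kappa)\to\Theta(\nu^{-2})$.

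\emph{Existence.} Let $\phi\in\{0,\pi\}$ and $a=a^0+h(\phi)$. Then $a$ is even and $\cS_\phi$ is invariant under reflection. So $D\cS_\phi(a)$ vanishes on the odd functions $ja^0$ and $pa^0$, as well as on $Y$. Thus $a$ is a critical point, and $e^{\rmi j\phi}a$ solves \eqref{E:fourier} by \eqref{E:equiv}. The corresponding $u$ lies in $H^2$, and by the equation in every $H^r$. Proposition \ref{P:trunc} and Lemma \ref{L:norms} give $u=2c\epsilon\sech(\epsilon x)\cos(x+\phi)+O(\epsilon^2)$. Undoing the scaling gives \eqref{E:pulse}.

\emph{Index and nullity.} Let $\cQ=D^2\cS_\phi(a)$ on $E_\R$. Relative to the $L^2$ norm, $\cQ$ is the form of an operator unitarily equivalent to $-k_0^{-4}\cL$. Its kernel contains the translation mode $\rmi ka$. Set
\[
\psi=\rmi ja+h'(\phi).
\]
This function is odd, and $h'(\phi)$ is exponentially small in $E$ by Cauchy's estimate.

By \eqref{E:equiv}, $D\cS_\phi(b)[\rmi jb]=\partial_\phi\cS_\phi(b)$ for all $\phi$, whenever $b,jb\in E$. Differentiate this identity in $b$ and in $\phi$, and evaluate at the critical point $a$. Using density in the first case, we obtain
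\[
\cQ[\rmi ja,y]=\partial_\phi D\cS_\phi(a)[y]\quad(y\in E_\R),\qquad\partial_\phi D\cS_\phi(a)[\rmi ja]=\partial_\phi^2\cS_\phi(a).
\]
Differentiating the equation that defines $h$ gives $\cQ[h',y]+\partial_\phi D\cS_\phi(a)[y]=0$ for $y\in Y_\R$. Hence $\cQ[\psi,y]=0$ for $y\in Y_\R$. Since $\cJ'=(\partial_\phi\cS_\phi)(a^0+h)$, it follows that
\[
\cQ[\psi,\psi]=\cQ[\rmi ja,\psi]=\partial_\phi^2\cS_\phi(a)+\partial_\phi D\cS_\phi(a)[h']=\cJ''(\phi).
\]

We next check that $\rmi ka$ and $\psi$ span a complement of $Y_\R$. By \eqref{E:a1}, $a_1^0\ge C^{-1}$ on $|p|<\epsilon$. Integrating over this set alone shows that the Gram matrix of $ja^0,pa^0$ in $E$ is at least $C^{-1}\epsilon^5I$. The matrix of inner products of $ja,pa$ with $ja^0,pa^0$ differs from it by $O(\|h\|_E)$, because $j^2a^0$ is bounded in $E$. It is therefore invertible. Since $k=j+p$ and $h'\in Y_\R$, we obtain the $\cQ$-orthogonal decomposition
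\[
E_\R=\R\,\rmi ka\oplus\R\psi\oplus Y_\R.
\]
On $Y_\R$ the form is nondegenerate with index one, by Lemma \ref{L:hess} and \eqref{E:close}. On $\R\psi$ it has the sign of $\Theta(\nu^{-2})\cos\phi$, by \eqref{E:J}. With Lemma \ref{L:morse}, this proves (1) and (2).

\emph{The small eigenvalue.} Let $|y|_*$ be the $L^2$ distance from $y$ to $\R\,\rmi ka$. Proposition \ref{P:trunc}, together with $\int p^2s^2dp=\epsilon^3/(3\pi)$ and $\int ps^2dp=0$, gives
\[
\|pa^0\|_{L^2}^2=\frac{2c^2\epsilon^3}{3\pi}(1+o(1)),\qquad\langle pa^0,ka^0\rangle_{L^2}=O(\epsilon^3),\qquad\|ka^0\|_{L^2}^2\ge C^{-1}\epsilon.
\]
As $\psi=\rmi ka-\rmi pa+h'$, we get $|\psi|_*^2=\frac{16}{3\pi\gamma}\epsilon^3(1+o(1))$. Therefore
\[
\Lambda_0:=\frac{\cQ[\psi,\psi]}{|\psi|_*^2}=\frac{3\pi\gamma}8\big(\Theta(\nu^{-2})\cos\phi+o(1)\big)\epsilon^{-3}e^{-T}.
\]
Let $\Lambda$ be the bottom of the spectrum of $\cQ$ on the odd functions that are $L^2$-orthogonal to $\rmi ka$. It is the infimum of $\cQ[v,v]/|v|_*^2$ over nonzero $v=t\psi+y$ with $t\in\R$ and $y\in Y_\R$ odd. In particular $\Lambda\le\Lambda_0$. By Lemma \ref{L:hess}, \eqref{E:close} and \eqref{E:E},
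\[
\cQ[v,v]\ge\Lambda_0t^2|\psi|_*^2+C^{-1}\epsilon^2\|y\|_{L^2}^2,
\]
while
\[
\big||v|_*^2-t^2|\psi|_*^2\big|\le\epsilon t^2|\psi|_*^2+2\epsilon^{-1}\|y\|_{L^2}^2.
\]
Since $\Lambda_0$ is exponentially small, these imply $\cQ[v,v]\ge(\Lambda_0-2\epsilon|\Lambda_0|)|v|_*^2$. So $\Lambda=\Lambda_0(1+O(\epsilon))$. This lies below the essential spectrum, which starts at $k_0^{-4}\mu$, and hence it is an eigenvalue. Finally, put $\lambda_\phi=-k_0^4\Lambda$ and use $\epsilon=\frac12\sqrt\mu(1+O(\mu))$ and $T=\pi/\sqrt\mu+O(\sqrt\mu)$. This gives \eqref{E:lambda}.
\end{proof}

\begin{remark}
The counts one and two agree with those found numerically in \cite{BJP24} for $\varphi_0$ and $\varphi_\pi$ at $(\mu,\nu)=(0.05,1.6)$. Theorem \ref{T:count} does not certify that particular computation, since we have neither located the zeros of $\Theta$ nor made the bound on $\mu$ explicit. For a pulse at given parameters, Theorem \ref{T:tails} reduces the count to the interval $[x_-,x_+]$ and the sign of $\chi$.
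\end{remark}

\end{document}
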